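\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\renewcommand{\d}{\mathrm{d}}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\bbC}{{\mathbb C}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\sgn}{\operatorname{sgn}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title[Hessianizability in the large]{Hessianizability of surface metrics in the large}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Smooth nondegenerate metrics on surfaces are known to be locally Hessian. I prove global versions of this fact. Every smooth Lorentzian metric on a closed disc is Hessian on the whole disc. So is every smooth Riemannian metric that has a geodesic foliation or satisfies $\int K^+<\pi/2$, with no restriction on its negative curvature. A complete plane that satisfies the same inequality and is flat outside a compact set is isometric to a convex domain with a Hessian metric. If the potential is only required to be $C^2$, every Riemannian metric on $\bbR^n$ is globally Hessian.
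\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Call a quadratic form $g$ on a manifold $M^n$ \emph{Hessianizable} if there are a local diffeomorphism $x:M\to\bbR^n$ and a function $f$, both defined on all of $M$, for which
$$
g=\frac{\partial^2f}{\partial x^i\partial x^j}\,\d x^i\,\d x^j .
$$
Everything is smooth until \S\ref{sec: C1}. A \emph{disc} is a surface diffeomorphic to the closed unit disc, and smoothness on a disc is understood up to the boundary.

For nondegenerate $g$ on a surface, the local problem is settled. The real-analytic case is due to Amari and Armstrong~\cite{AA} and to Bryant~\cite{Br}. Han and Wang~\cite{HW} treated smooth Riemannian metrics, and Bryant~\cite{Br} treated smooth metrics of any signature. These proofs solve an initial value problem near a point, and the solution lives on a small neighborhood. The global results that I know of, such as those of Kito~\cite{Ki} on Euclidean and hyperbolic space, concern special metrics.

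The sphere has no immersion into $\bbR^2$, so the global question should first be asked for the disc and the plane. For indefinite metrics on a disc, the answer turns out to be unconditional: \emph{every Lorentzian metric on a disc is Hessianizable} (Theorem~\ref{thm: Lorentz}).

A Riemannian metric on a disc is Hessianizable if the disc is foliated by geodesics (Theorem~\ref{thm: geodesic}). It is also Hessianizable if the positive part of its Gauss curvature satisfies
\begin{equation}\label{eq: bound}
\int K^+\,\d\mu<\frac\pi2,
\end{equation}
where $\d\mu$ is the area element (Theorem~\ref{thm: disc}). This condition is scale invariant, involves no derivatives of $K$, and allows any amount of negative curvature. It holds on every small enough disc, so Theorems~\ref{thm: Lorentz} and~\ref{thm: disc} contain the smooth local theorem. Theorem~\ref{thm: disc} is deduced from a result on complete surfaces: a complete plane that is flat outside a compact set and satisfies~\eqref{eq: bound} is isometric to a convex domain with the Hessian metric of a convex function (Theorem~\ref{thm: complete}).

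I have not been able to decide whether \emph{every} smooth Riemannian metric on a disc is smoothly Hessianizable. However, any obstruction must depend on regularity: in every dimension, each continuous Riemannian metric on $\bbR^n$ is the Hessian of a $C^2$ function in global $C^1$ coordinates (Theorem~\ref{thm: C1}).

As in~\cite{HW}, the unknown in the smooth theorems is a cubic form satisfying Gauss--Codazzi equations, and, as in~\cite{Br,HW}, I look for strictly hyperbolic solutions. The cubic form will be taken very large, so that the curvature term in the Gauss equation becomes a perturbation. This is in the spirit of Poznyak's small parameter method for isometric immersions (see~\cite{HH}). In the Riemannian case, the limiting problem is to find Egorov coordinates, whose relation to flat Lagrangian submanifolds is described in~\cite{TW}. The main work, in \S\ref{sec: total}, is to construct such coordinates globally on a curved surface. The result has an analog for Chebyshev coordinates~\cite{BIM}, where both the positive and the negative curvature are restricted.

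\section{The structure equations}

Let $g$ be a nondegenerate metric on a surface $M$, with Levi-Civita connection $\nabla$, curvature tensor $R$ and Gauss curvature $K$. A symmetric cubic form $A$ defines endomorphisms $A_X$ by $g(A_XY,Z)=A(X,Y,Z)$. Given a frame $(e_1,e_2)$, set
$$
Q(A)=\frac{g(A_{e_1}e_2,A_{e_1}e_2)-g(A_{e_1}e_1,A_{e_2}e_2)}{g(e_1,e_1)g(e_2,e_2)-g(e_1,e_2)^2}.
$$
This does not depend on the frame. Say that $A$ is \emph{Codazzi} if $\nabla A$ is totally symmetric. The following criterion is standard.

\begin{lemma}\label{lem: GC}
If $M$ is simply connected and carries a Codazzi cubic form with $Q(A)=\varepsilon K$ for a constant $\varepsilon>0$, then $g$ is Hessianizable.
\end{lemma}

\begin{proof}
Dividing $A$ by $\sqrt\varepsilon$ reduces to $\varepsilon=1$. The torsion-free connection $\nabla+A$ has curvature
$$
R(X,Y)+[A_X,A_Y]+(\nabla_XA)_Y-(\nabla_YA)_X .
$$
The first two terms cancel because $Q(A)=K$, and the last two because $A$ is Codazzi. A parallel coframe therefore exists, and it has the form $(\d x^1,\d x^2)$. In these coordinates, $\partial_kg_{ij}=-2A_{ijk}$ is symmetric. Hence $g_{ij}\,\d x^j=\d p_i$ and $p_i\,\d x^i=\d f$ for some functions $p_i$ and $f$.
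\end{proof}

For $0\le j\le3$, let $c_j$ be the value of $A$ on $3-j$ copies of $e_1$ and $j$ copies of $e_2$, and let $(\nabla A)_j$ be the $1$-form obtained from $\nabla A$ in the same way. The Codazzi condition is
\begin{equation}\label{eq: Codazzi}
(\nabla A)_j(e_2)=(\nabla A)_{j+1}(e_1),\qquad j=0,1,2.
\end{equation}
In a Riemannian orthonormal frame,
\begin{equation}\label{eq: Q}
Q(A)=c_1^2+c_2^2-c_0c_2-c_1c_3,
\end{equation}
while $Q(A)=c_0c_3-c_1c_2$ in a null frame with $g(e_1,e_2)=1$.

In the Riemannian case, I write $(\eta^1,\eta^2)$ for the coframe dual to an orthonormal frame and define $\rho$ by $\nabla e_1=\rho\,e_2$. Then
\begin{equation}\label{eq: structure}
\d\eta^1=\rho\wedge\eta^2,\qquad \d\eta^2=-\rho\wedge\eta^1,\qquad \d\rho=-K\,\eta^1\wedge\eta^2 .
\end{equation}

\section{Hyperbolic systems on a disc}

The first lemma is the planar case of a familiar fact about nontrapping vector fields (cf.~\cite{DH}).

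\begin{lemma}\label{lem: transport}
If $Y$ is a vector field without zeros on a disc $D$, then $Yf+cf=h$ has a solution $f\in C^\infty(D)$ for all $c,h\in C^\infty(D)$.
\end{lemma}

\begin{proof}
Extend $Y$ without zeros to an open disc containing $D$. By the Poincar\'e--Bendixson theorem, there is no closed orbit, and no half-orbit stays in $D$. Thus each point of $D$ lies inside a flow box whose two ends are disjoint from $D$. For $h$ supported inside such a box, solve the ordinary differential equation with zero data on the incoming end, and extend the solution to $D$ by zero. A partition of unity gives the general case.
\end{proof}

Next, consider a quasilinear system for $U:D\to\bbR^m$ with a parameter~$\delta$,
\begin{equation}\label{eq: sym}
S^k(y,U,\delta)\,\frac{\partial U}{\partial y^k}=F(y,U,\delta),
\end{equation}
in which the matrices $S^k$ are symmetric. For a covector $\xi$, put $S(\xi)=S^k\xi_k$.

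\begin{lemma}\label{lem: perturb}
Let $U_0$ solve~\eqref{eq: sym} on $D$ for $\delta=0$. Suppose that $S(\d\tau)$ is positive definite along $U_0$ for some $\tau\in C^\infty(D)$. Then, for all small $\delta$, there is a smooth solution $U_\delta$ on $D$, and $U_\delta\to U_0$ in $C^1$ as $\delta\to0$.
\end{lemma}

\begin{proof}
One may assume that $U_0=0$, so that $F(y,0,0)=0$. Embed $D$ in a torus $T$. For small $(U,\delta)$, extend $S^k$ and $F$ to $T$, keeping the symmetry of $S^k$ and the identity $F(y,0,0)=0$. Separately, extend $S(\d\tau)$ to a positive definite symmetric matrix $S^0$. On $[\min\tau,\max\tau]\times T$, consider the symmetric hyperbolic problem
$$
S^0\,\partial_sW+S^k\,\partial_kW=F,\qquad W|_{s=\min\tau}=0,
$$
with coefficients evaluated at $(y,W,\delta)$. It has a smooth solution for as long as $W$ stays small in $C^1$ \cite[Ch.~2]{Ma}. While $\|W\|_{H^3}$ is small, the usual energy $\mathcal E\simeq\|W\|_{H^3}^2$ satisfies $\mathcal E'\le C(\mathcal E+\delta^2)$. Hence, for small $\delta$, the solution exists on the whole interval and is $O(\delta)$ in $C^1$. By the chain rule, $U_\delta(y)=W(\tau(y),y)$ solves~\eqref{eq: sym} on $D$.
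\end{proof}

\begin{remark}[Symmetrization]\label{rem: sym}
If a real matrix $B$ has simple real eigenvalues, with spectral projections $\Pi_i$, then $H=\sum\Pi_i^{\mathsf T}\Pi_i$ is positive definite and depends smoothly on $B$, and $HB$ is symmetric. Thus Lemma~\ref{lem: perturb} applies to systems that are strictly hyperbolic with respect to $\d\tau$. It also applies to systems of the form $L_i\,(X_iU)=F_i$, $1\le i\le m$, where the $L_i$ are independent row vectors and the $X_i$ are vector fields with $X_i\tau>0$. For these, multiply the $i$-th equation by $L_i^{\mathsf T}$ and add.
\end{remark}

\section{Lorentzian metrics}

\begin{theorem}\label{thm: Lorentz}
Every Lorentzian metric on a disc is Hessianizable.
\end{theorem}

\begin{proof}
Choose a null frame with $g(e_1,e_2)=1$. Then $\nabla e_1=\varpi\,e_1$ and $\nabla e_2=-\varpi\,e_2$ for a $1$-form $\varpi$. Passing to $(e^he_1,e^{-h}e_2)$ adds $\d h$ to $\varpi$, so, by Lemma~\ref{lem: transport}, one can arrange that $\varpi(e_2)=0$. The same lemma gives $\tau$ with $e_2\tau=1$.

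Now $(\nabla A)_j=\d c_j+(2j-3)c_j\varpi$. Put $c_j=\delta^{j-2}U_j$. The equation $Q(A)=K$ becomes
$$
U_3=\frac{U_1U_2+\delta K}{U_0},
$$
and~\eqref{eq: Codazzi} becomes
$$
e_2U_j=\delta\,\bigl(e_1U_{j+1}+(2j-1)\,\varpi(e_1)\,U_{j+1}\bigr),\qquad j=0,1,2.
$$
Eliminating $U_3$ leaves a system $e_2U-\delta B\,e_1U=\delta F$ for $U=(U_0,U_1,U_2)$, with $B$ and $F$ smooth in $(y,U,\delta)$. For $\delta=0$, it has the constant solution $U=(1,0,1)$, at which
$$
B=\begin{pmatrix}0&1&0\\0&0&1\\0&1&0\end{pmatrix}.
$$
The eigenvalues are $0$ and $\pm1$. Multiplication by the matrix $H$ of Remark~\ref{rem: sym} gives a symmetric system with $S(\d\tau)=H$ at $\delta=0$. Lemma~\ref{lem: perturb} provides a solution for small $\delta>0$, and Lemma~\ref{lem: GC} finishes the proof.
\end{proof}

\section{Egorov frames}

From now on, $g$ is Riemannian.

\subsection{The limiting equations}
An \emph{Egorov frame} is an orthonormal frame together with positive functions $a$ and $b$ such that
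$$
A^\circ=a^{-1}(\eta^1)^3+b^{-1}(\eta^2)^3
$$
is Codazzi. By~\eqref{eq: Q}, $Q(A^\circ)=0$. The forms $(\nabla A^\circ)_j$ are $\d(1/a)$, $\rho/a$, $-\rho/b$ and $\d(1/b)$, so~\eqref{eq: Codazzi} is equivalent to
\begin{equation}\label{eq: Egorov}
e_2a=b\,\rho(e_2),\qquad e_1b=-a\,\rho(e_1),\qquad \rho(ae_1+be_2)=0.
\end{equation}
Given the third equation, the first two say that $\eta^1/a$ and $\eta^2/b$ are closed. On a simply connected surface, there are therefore functions $t$, $w$ and $q$ with
\begin{equation}\label{eq: coframe}
\eta^1=a\,(\d t+\d w),\qquad \eta^2=b\,(\d t-\d w),\qquad \rho=-q\,\d w.
\end{equation}
The area element is $2ab\,\d t\,\d w$, and~\eqref{eq: structure} becomes
\begin{gather}
a_t-a_w=qb,\qquad b_t+b_w=qa,\label{eq: linear}\\
q_t=-2Kab.\label{eq: qt}
\end{gather}
Conversely, if $a,b>0$ and $q$ satisfy~\eqref{eq: linear}, then~\eqref{eq: coframe} is an Egorov frame of a metric whose curvature is given by~\eqref{eq: qt}.

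\begin{lemma}\label{lem: Egorov}
A disc with an Egorov frame is Hessianizable.
\end{lemma}

\begin{proof}
At $A^\circ$, one has $\d Q=-\d c_2/a-\d c_1/b$. Near $A^\circ$, the equation $Q(A)=\varepsilon K$ can therefore be solved for $c_2$. Then~\eqref{eq: Codazzi} is a system of three equations for $(c_0,c_1,c_3)$, which $A^\circ$ solves when $\varepsilon=0$.

At a covector $\xi\ne0$, the symbol of~\eqref{eq: Codazzi} on all four components has its kernel spanned by $(\xi_1^3,\xi_1^2\xi_2,\xi_1\xi_2^2,\xi_2^3)$. So $\xi$ is characteristic for the reduced system exactly when $\d Q$ annihilates this vector, that is, when
$$
\xi_1\xi_2\,(a\xi_1+b\xi_2)=0.
$$
These are three distinct real lines, and none contains $2\,\d t=\eta^1/a+\eta^2/b$. The system is thus strictly hyperbolic with respect to $\d t$. Apply Lemma~\ref{lem: perturb} with a small $\varepsilon>0$, and then Lemma~\ref{lem: GC}.
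\end{proof}

\subsection{Geodesic foliations}

\begin{theorem}\label{thm: geodesic}
A Riemannian disc is Hessianizable if it carries a unit vector field whose integral curves are geodesics.
\end{theorem}

\begin{proof}
Complete the given field $\bar e_2$ to an orthonormal frame $(\bar e_1,\bar e_2)$. Its connection form is $\bar\rho=\gamma\,\bar\eta^1$ for a function $\gamma$. I seek an Egorov frame with
$$
e_1=\cos(\delta\theta)\,\bar e_1+\sin(\delta\theta)\,\bar e_2,\qquad
e_2=-\sin(\delta\theta)\,\bar e_1+\cos(\delta\theta)\,\bar e_2,
$$
and $a=\delta h$. Then $\rho=\bar\rho+\delta\,\d\theta$. After the first and third equations are divided by $\delta$, the system~\eqref{eq: Egorov} reads
\begin{align*}
e_2h-b\,e_2\theta&=-b\gamma\,\delta^{-1}\sin(\delta\theta),\\
e_1b+\delta^2h\,e_1\theta&=-\delta h\gamma\cos(\delta\theta),\\
(\delta h\,e_1+b\,e_2)\,\theta&=b\gamma\,\delta^{-1}\sin(\delta\theta)-h\gamma\cos(\delta\theta).
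\end{align*}
This system for $(h,b,\theta)$ is smooth at $\delta=0$. There it is solved by $b=1$ and any $h>0$ and $\theta$ with
$$
\bar e_2h=-\gamma h,\qquad \bar e_2\theta=\gamma(\theta-h).
$$
Such functions exist by Lemma~\ref{lem: transport}, applied first to $\log h$. The form $\bar\eta^1/h+\bar\eta^2$ is then closed, and a primitive $\tau$ increases along both $\bar e_1$ and $\bar e_2$. The system has the second form described in Remark~\ref{rem: sym}, with rows $(1,0,-b)$, $(0,1,\delta^2h)$ and $(0,0,1)$. Lemma~\ref{lem: perturb} gives an Egorov frame for small $\delta>0$, and Lemma~\ref{lem: Egorov} applies.
\end{proof}

\begin{remark}[Examples]
The theorem applies to every disc in a complete surface that avoids some point and its cut locus. This includes all discs in a complete simply connected surface without conjugate points. It also includes discs in the round sphere with total curvature arbitrarily close to $4\pi$.
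\end{remark}

\section{Total curvature and global Hessianizability}\label{sec: total}

A bound on the total curvature does not rule out conjugate points, so a different construction is needed. The idea is that~\eqref{eq: linear} preserves positivity when $q\ge0$, and that, by~\eqref{eq: qt}, only positive curvature decreases $q$. I will arrange for each line $w=\mathrm{const}$ to start with enough $q$ to pay for the positive curvature that it meets later. Since the path of the line depends on the solution, this is a fixed point problem.

\subsection{Flat exteriors}

\begin{lemma}\label{lem: exterior}
Let $M$ be a complete Riemannian plane whose curvature is supported in the interior of a strictly convex disc $P$, and let $(M',P')$ be another such pair. Then every isometry $P\to P'$ extends to an isometry $M\to M'$.
\end{lemma}

\begin{proof}
A geodesic that leaves $P$ never returns. Indeed, a returning arc would lift to the universal cover of the flat exterior. The lift is embedded, because it develops to a segment. Together with an arc of the concave boundary, it would bound a flat disc with two corners, contrary to the Gauss--Bonnet formula.

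Let $\ell$ and $k>0$ be the arclength and curvature of $\partial P$. Attach to $P$ the annulus $\partial P\times[0,\infty)$ with metric $\d r^2+(1+kr)^2\d\ell^2$. The normal exponential map defines a local isometry from this complete surface to $M$. It is a covering, and hence an isometry. The same holds for $M'$.
\end{proof}

\subsection{Existence of an Egorov frame}

\begin{lemma}\label{lem: main}
Let $(M,g)$ be a complete plane that is flat outside a compact set and satisfies~\eqref{eq: bound}. Then $M$ has an Egorov frame with the following properties.
\begin{enumerate}
\item The map $(t,w):M\to\bbR^2$ is a diffeomorphism, and $\supp K\subset\{t>0\}$.
\item The functions $a$ and $b$ have a positive lower bound, and $q\ge0$.
\item For large $t$, one has $q>0$ on each line $w=\mathrm{const}$ that meets $\supp K$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1: A family of metrics.}
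By Huber's theorems~\cite{Hu1,Hu2}, a complete plane with compactly supported curvature is isometric to $(\bbC,e^{2\varphi}|\d\zeta|^2)$, where
$$
\varphi(\zeta)=\mathrm{const}-\frac1{2\pi}\int\log|\zeta-\zeta'|\,K(\zeta')\,\d\mu(\zeta').
$$
For $0\le s\le1$, put $g_s=e^{2s\varphi}|\d\zeta|^2$. Since $r\varphi_r\to-\frac1{2\pi}\int K\,\d\mu>-\frac14$ as $r=|\zeta|\to\infty$, these metrics are complete, and all large circles are strictly convex for all of them.

Write $K=K_1-K_2$, where $K_1,K_2\ge0$ are smooth and compactly supported, $K_2>0$ on $\supp K$, and $\int K_1\,\d\mu<\kappa$ for some $\kappa<\pi/2$. Set $K_{i,s}=se^{2(1-s)\varphi}K_i$. Then $g_s$ has curvature $K_{1,s}-K_{2,s}$, and $K_{i,s}\,\d\mu_s=sK_i\,\d\mu$.

Fix a large disc $P=\{|\zeta|\le r_0\}$ whose interior contains the supports of the $K_i$, and fix $o\in\partial P$. Identify $(T_oM,g_s)$ with $\bbC$, preserving orientation, so that $\{\operatorname{Re}z\le0\}$ is the outward half-plane. Geodesics from $o$ in these directions do not enter $P$, so $\exp_o$ is a local isometry on this half-plane. Put
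$$
\lambda=\sin(\pi/4-\kappa/2)>0,\qquad R=2+\lambda^{-1}\max_s\operatorname{diam}_{g_s}P,
$$
and let $B=[-R,R]^2$ and $B'=[1-R,R-1]^2$.

\smallskip
\emph{Step 2: A compact operator.}
Let $E$ be the Banach space of pairs $\sigma=(\sigma_1,\sigma_2)$ of continuous functions of $(t,w)\in\bbR^2$ that vanish outside $B\cap\{t>0\}$. Suppose that $\sigma\in E$ and $\iint|\sigma_1|\le\kappa$. Define
$$
q(t,w)=\int_t^\infty|\sigma_1(t',w)|\,\d t'+\int_{-\infty}^t|\sigma_2(t',w)|\,\d t'\ \ge0,
$$
$$
\psi(w)=\frac\pi4+\frac12\int\sgn(w-w')\,q(0,w')\,\d w'.
$$
Then $\psi'=q$ for $t\le0$, and $|\psi-\pi/4|\le\kappa/2$. Thus $(a,b)=(\cos\psi,\sin\psi)$ solves~\eqref{eq: linear} for $t\le0$. Continue it to all $t$ as a solution of this linear system. Since $q\ge0$, integration along characteristics gives $a,b\ge\lambda$.

The pair $(a_t,b_t)$ vanishes for $t\le0$ and solves the same system with the continuous source $(q_tb,q_ta)$. The equations then determine $a_w$ and $b_w$. So $a$ and $b$ are $C^1$, with bounds that depend only on $\|\sigma\|$ on compact sets.

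Next, I define a map $\Phi:\bbR^2\to M$ and a lift $\tilde\Phi$ to the oriented orthonormal frame bundle of $g_s$. For $t\le0$, let
$$
z=\omega\Bigl(t+\int_0^we^{-2i\psi}\Bigr),\qquad \omega=-ie^{2i\psi(0)}.
$$
One has $\operatorname{Re}\omega>0$ and $\operatorname{Re}z_w=-\sin(2\psi-2\psi(0))$. Since $\psi$ is nondecreasing with range in $(0,\pi/2)$, it follows that $\operatorname{Re}z\le0$. Put $\Phi=\exp_oz$, and let $\tilde\Phi$ be the image under $\d\exp_o$ of the frame $(\omega e^{-i\psi},i\omega e^{-i\psi})$. Then the canonical forms $\eta^1,\eta^2,\rho$ of the frame bundle pull back to~\eqref{eq: coframe} for $t\le0$. For $t\ge0$, continue $\tilde\Phi$ by the ordinary differential equation
\begin{equation}\label{eq: ODE}
\eta^1(\tilde\Phi_t)=a,\qquad\eta^2(\tilde\Phi_t)=b,\qquad\rho(\tilde\Phi_t)=0.
\end{equation}
By completeness, $\tilde\Phi$ is defined everywhere. It is $C^1$, and $\Phi(0,0)=o$.

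Finally, choose a smooth cutoff $0\le\chi\le1$ that equals $1$ on $B'$ and is supported in the interior of $B$. Set
$$
T_s(\sigma)=\bigl(2\chi\,K_{1,s}(\Phi)\,ab,\ 2\chi\,K_{2,s}(\Phi)\,ab\bigr)\in E.
$$
This depends continuously on $(s,\sigma)$ and takes bounded sets to sets that are bounded in $C^1$. Hence $T$ is compact.

Fixed points of $T_s$ are nonnegative, and they are smooth. Indeed, if $\sigma\ge0$ is $C^k$, then $q$ and $q_t$ are $C^k$. The argument above shows that $a$, $b$ and $\tilde\Phi$ are $C^{k+1}$, and so $T_s(\sigma)$ is $C^{k+1}$.

\smallskip
\emph{Step 3: Exact pairs.}
Call $(s,\sigma)$ \emph{exact} if
\begin{equation}\label{eq: exact}
\sigma_i=2K_{i,s}(\Phi)\,ab,\qquad i=1,2,
\end{equation}
holds on all of $\bbR^2$. Let $\cG$ be the set of exact pairs.

Suppose that~\eqref{eq: exact} holds on $B$ or on $\bbR^2$. There, $q_t=-2kab$, where $k$ is the curvature of $g_s$ at $\Phi$. By~\eqref{eq: ODE}, the pullbacks of $\eta^1,\eta^2,\rho$ differ from the forms~\eqref{eq: coframe} by terms $\epsilon_1\,\d w$, $\epsilon_2\,\d w$, $\epsilon_3\,\d w$. The structure equations and~\eqref{eq: linear} give
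$$
\partial_t\epsilon_1=-b\epsilon_3,\qquad\partial_t\epsilon_2=a\epsilon_3,\qquad\partial_t\epsilon_3=k\,(b\epsilon_1-a\epsilon_2).
$$
The $\epsilon_j$ vanish for $t\le0$, and so they vanish throughout. Thus, on the set in question, $\Phi$ is a local isometry from
$$
\tilde g=a^2(\d t+\d w)^2+b^2(\d t-\d w)^2\ \ge\ 2\lambda^2(\d t^2+\d w^2)
$$
to $g_s$.

The metric $\tilde g$ is complete. For an exact pair, $\Phi$ is therefore a covering, and hence an isometry onto $(M,g_s)$. By the choice of $R$, the set $\Phi^{-1}(P)$ lies in the interior of $B'$, so $\sigma$ is a fixed point of $T_s$. Moreover,
\begin{equation}\label{eq: mass}
\iint\sigma_i\,\d t\,\d w=s\int K_i\,\d\mu .
\end{equation}
In particular, $\iint\sigma_1<\kappa$ on $\cG$.

\smallskip
\emph{Step 4: $\cG$ is compact.}
The set $\cG$ is closed and consists of fixed points of a compact operator. It is thus enough to bound $a$ and $b$ for $t\le R$, uniformly on $\cG$.

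Fix $\kappa<\kappa'<\kappa''<\pi/2$. By~\eqref{eq: mass}, there are times $0=t_0<\dots<t_n=R$, with $n$ bounded independently of the pair, such that the integral of $\sigma_2$ over each strip $t_j\le t\le t_{j+1}$ is at most $\kappa'-\kappa$. Suppose that $a,b\le C_j$ for $t\le t_j$; this holds with $C_0=1$. On the $j$-th strip,
$$
q(t,w)\le m(w):=2RC_j^2\max_{s,M}K_{2,s}+\int_0^R\sigma_1\,\d t+\int_{t_j}^{t_{j+1}}\sigma_2\,\d t .
$$
The last two terms have total integral at most $\kappa'$ in $w$. Hence there is $l_j>0$, depending only on $C_j$ and the fixed data, such that $\int_Jm\le\kappa''$ for every interval $J$ of length $2l_j$.

On such an interval, choose a primitive $\beta$ of $m$ with $|\beta-\pi/4|\le\kappa''/2$. The pair $(\cos\beta,\sin\beta)$ is a supersolution of~\eqref{eq: linear}, and both of its entries lie between $\lambda'=\sin(\pi/4-\kappa''/2)>0$ and $1$. Since $q\ge0$, the comparison principle holds on characteristic triangles with base $J$. It shows that, within the strip, $\sup_w\max(a,b)$ grows by a factor of at most $1/\lambda'$ in time $l_j$. One can thus take $C_{j+1}=C_j(\lambda')^{-1-R/l_j}$, and induction gives the bound.

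\smallskip
\emph{Step 5: Fixed points near $\cG$ are exact.}
Let $(s,\sigma)$ be a fixed point close to an exact pair. On $B$, the data $a,b,\tilde\Phi$ of the two pairs are uniformly close. Hence $\Phi(B\setminus B')$ misses $P$, and~\eqref{eq: exact} holds on $B$. By Step~3, $\d\Phi$ is determined on $B$ by $a$, $b$ and $\tilde\Phi$. So $\Phi|_B$ is $C^1$-close to the embedding given by the exact pair. It is therefore an isometric embedding whose image contains $P$.

The complete metric $\tilde g$ has curvature $(\sigma_1-\sigma_2)/(2ab)$, which is supported in the interior of $(\Phi|_B)^{-1}(P)$. By Lemma~\ref{lem: exterior}, $\Phi|_B$ extends to an isometry $(\bbR^2,\tilde g)\to(M,g_s)$. This isometry agrees with the local isometry $\Phi$ for $t\le0$, and its lift satisfies~\eqref{eq: ODE}. Hence it equals $\Phi$ everywhere. In particular, $K_{i,s}(\Phi)=0$ outside $B$, and the pair is exact.

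\smallskip
\emph{Step 6: Degree.}
By Steps 3--5, $\cG$ has a bounded open neighborhood $\cO$ in $[0,1]\times E$ whose closure lies in $\{\iint|\sigma_1|<\kappa\}$ and contains no other fixed points. The Leray--Schauder degree of $I-T_s$ on the slice $\cO_s$ is then independent of $s$~\cite{LS}. It equals $1$ at $s=0$, because $T_0=0$ and $(0,0)\in\cG$. So there is an exact pair with $s=1$.

This pair gives an Egorov frame on $M$ with properties (1) and (2). Property (3) holds because $q=\int\sigma_2\,\d t$ for $t\ge R$, and $K_2>0$ on $\supp K$.
\end{proof}

\subsection{Complete planes and discs}

\begin{theorem}\label{thm: complete}
Let $(M,g)$ be a complete Riemannian plane that is flat outside a compact set, with $\int K^+\,\d\mu<\pi/2$. Then there are a convex domain $\Omega\subset\bbR^2$ and a function $f\in C^\infty(\Omega)$ such that $(M,g)$ is isometric to $(\Omega,f_{ij}\,\d x^i\d x^j)$.
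\end{theorem}

\begin{proof}
Take the frame of Lemma~\ref{lem: main}, with $P$ and $R$ as in its proof, so that $P\subset\{t<R\}$. On $\{t\le R+3\}$, solve the hyperbolic system from the proof of Lemma~\ref{lem: Egorov}, with $A=A^\circ$ for $t\le0$. For small $\varepsilon>0$, the energy estimates and finite propagation speed give a Codazzi form $A$ with $Q(A)=\varepsilon K$. The difference $A-A^\circ$ is supported in a fixed compact set and tends to zero in $C^\infty$ with $\varepsilon$. It remains to continue $A$ to all larger $t$.

Cubic forms of the type $A^\circ$ depend on $a$, $b$ and the angle of the frame. By the inverse function theorem, they fill out the quadric $Q=0$ near $A^\circ$. Thus, off $\supp K$, the form $A$ comes from an Egorov frame close to the original one. Mark its data with hats. By~\eqref{eq: qt}, $\hat q$ is constant along the orbits of $\hat a\hat e_1+\hat b\hat e_2$, and these are close to the lines $w=\mathrm{const}$.

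I claim that $\hat q\ge0$ on the strip $R\le t\le R+3$. Follow an orbit backward from a point of the strip. If it reaches $t=0$ without meeting $\supp K$, then $\hat q$ equals a value of $q$, and so is nonnegative. Otherwise, the point is close to a line $w=\mathrm{const}$ that meets $\supp K$. Then $\hat q>0$ for small $\varepsilon$, by property~(3) and compactness.

On the strip, the coordinates $(\hat t,\hat w)$ can be chosen uniformly $C^1$-close to $(t,w)$. Solve~\eqref{eq: linear} for all $\hat t\ge R+1$, with coefficient $\hat q(\hat w)\ge0$ and initial values $(\hat a,\hat b)$. The solution keeps a positive lower bound. It defines a flat half-plane with an Egorov frame, which agrees with the data on $M$ for $R+1\le\hat t\le R+2$. Glue this half-plane to the part of $M$ before the line $\hat t=R+2$. The result is a complete plane that contains $P$, is flat outside $P$, and carries a Codazzi form with $Q(A)=\varepsilon K$. By Lemma~\ref{lem: exterior}, it is isometric to $M$. By Lemma~\ref{lem: GC}, $g$ is Hessianizable.

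The last assertion is a general property of complete simply connected Hessian manifolds (cf.~\cite{SY}), and here is a short proof. Put $p_i=\partial f/\partial x^i$ and $y=x+p$. Since $|\d y|^2\ge4g$, the map $y:M\to\bbR^2$ is a covering, and hence a diffeomorphism. The matrix $\partial x/\partial y=(I+(f_{ij}))^{-1}$ is symmetric and positive definite. So $x$ is the gradient of a strictly convex function of $y\in\bbR^2$, and is therefore a diffeomorphism onto a convex domain.
\end{proof}

\begin{theorem}\label{thm: disc}
Every Riemannian disc $D$ with $\int_DK^+\,\d\mu<\pi/2$ is Hessianizable. In particular, this holds when $K\le0$.
\end{theorem}

\begin{proof}
Extend $g$ to a slightly larger disc on which~\eqref{eq: bound} still holds. Write it there as $e^{2\varphi_0}|\d\zeta|^2$ on $\{|\zeta|<1\}$, with $D\subset\{|\zeta|<r_1\}$ and $r_1<r_2<1$. Let $\chi$ be a cutoff supported in $\{|\zeta|<1\}$ and equal to $1$ for $|\zeta|\le r_2$. Choose a smooth radial function $\varphi_1$ on $\bbC$ that vanishes for $|\zeta|\le r_1$, such that $\Delta\varphi_1$ is nonnegative, has compact support, and is at least $|\Delta(\chi\varphi_0)|$ on $\{r_2\le|\zeta|\le1\}$.

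The metric $e^{2(\chi\varphi_0+\varphi_1)}|\d\zeta|^2$ extends $g|_D$ and is flat outside a compact set. It is complete, since $\varphi_1\ge0$. Its curvature form is $-\Delta(\chi\varphi_0+\varphi_1)$ times the Euclidean area form, so no positive curvature has been added. Apply Theorem~\ref{thm: complete}.
\end{proof}

\begin{remark}[The constant]
The number $\pi/2$ is the length of the interval on which $\cos\beta$ and $\sin\beta$ are both positive, which is what Steps~2 and~4 use. I do not know whether Theorems~\ref{thm: complete} and~\ref{thm: disc} need any bound at all.
\end{remark}

\begin{remark}[Lagrangian immersions]
The constructions above work equally well for small $\varepsilon<0$. A Codazzi form with $Q(A)=-K$ is the cubic form of an isometric Lagrangian immersion into $\bbC^2$. Thus the surfaces in Theorems~\ref{thm: geodesic}--\ref{thm: disc} admit such immersions globally, which extends the local theorem of~\cite{HW}.
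\end{remark}

\section{Continuous metrics}\label{sec: C1}

At low regularity, neither curvature nor dimension is an obstruction. The proof uses the iteration of Nash~\cite{Na} and Kuiper~\cite{Ku}, with a corrugation that preserves the symmetry of the Hessian. A symplectic version of Nash's theorem in high codimension was proved by D'Ambra and Loi~\cite{DL}.

Call a pair of smooth maps $x,p:\bbR^n\to\bbR^n$ \emph{admissible} if $h=\d p_i\otimes\d x^i$ is symmetric and positive definite. Symmetry means that $p\cdot\d x$ is closed.

\begin{lemma}\label{lem: corrugation}
Let $(x,p)$ be admissible, let $\ell\ne0$ be a linear function, and let $a\in C_c^\infty(\bbR^n)$ satisfy $h-a^2\d\ell^2>0$. For large $N$, there are admissible pairs $(\tilde x,\tilde p)$, equal to $(x,p)$ off $\supp a$, such that, with errors $O(1/N)$ in $C^0$,
$$
(\tilde x,\tilde p)=(x,p),\quad \d\tilde x=\d x\circ L_+,\quad \d\tilde p=\d p\circ L_-,\quad \tilde h=h-a^2\d\ell^2.
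$$
Here the endomorphisms $L_\pm$ satisfy $|L_\pm-I|_h\le C|a|\,|\d\ell|_h$, where $C$ depends only on a positive lower bound for $1-a^2|\d\ell|_h^2$.
\end{lemma}

\begin{proof}
Put $m=|\d\ell|_h^2$, define $\xi$ by $h(\xi,\cdot)=\d\ell/m$, and set
$$
\epsilon=a\sqrt{m(2-a^2m)},\qquad\gamma_+=1+\epsilon\cos\theta,\qquad\gamma_-=\frac{1-a^2m}{1+\epsilon\cos\theta}.
$$
Since $\sqrt{1-\epsilon^2}=1-a^2m$, both $\gamma_\pm$ have mean $1$ in $\theta$. So $\Gamma_\pm=\int_0^\theta(\gamma_\pm-1)$ are odd and periodic. With $\theta=N\ell$, let
$$
\tilde x=x+N^{-1}\Gamma_+\,\d x(\xi),\qquad\hat p=p+N^{-1}\Gamma_-\,\d p(\xi).
$$
The pair $(\tilde x,\hat p)$ satisfies the stated estimates with $L_\pm=I+(\gamma_\pm-1)\,\xi\otimes\d\ell$, because
$$
h(L_-\,\cdot\,,L_+\,\cdot\,)=h+(\gamma_+\gamma_--1)\,\d\ell^2/m=h-a^2\d\ell^2.
$$

It remains to restore exact symmetry. Modulo exact forms,
$$
\hat p\cdot\d\tilde x-p\cdot\d x\equiv\frac{\gamma_+\Gamma_--\Gamma_+}{Nm}\,\d\ell+N^{-2}\beta',
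$$
where the coefficients of $\beta'$ are smooth functions of the point and of $\theta$, periodic in $\theta$ and independent of $N$. The coefficient of $\d\ell$ is odd in $\theta$, so it has a periodic primitive. Subtracting one more exact form therefore leaves only a term $N^{-2}\beta$, with $\beta$ of the same kind as $\beta'$ and supported in $\supp a$. Write $N^{-2}\beta=\beta_i\,\d\tilde x^i$. Then $\beta_i=O(N^{-2})$ and $\d\beta_i=O(N^{-1})$, so $\tilde p_i=\hat p_i-\beta_i$ has the required properties.
\end{proof}

\begin{theorem}\label{thm: C1}
For every continuous Riemannian metric $g$ on $\bbR^n$, there are a $C^1$ diffeomorphism $x:\bbR^n\to\bbR^n$ and a convex function $f\in C^2(\bbR^n)$ such that $g=f_{ij}(x)\,\d x^i\d x^j$.
\end{theorem}

\begin{proof}
Start with $x_0(y)=y$ and $p_0=\nabla F(|y|^2)$, where $F$ is smooth and convex and $F'$ is so large that $h_0>g$.

Suppose that $(x_k,p_k)$ is admissible and $h_k>g$. Use a fine locally finite cover of multiplicity $n+1$, and a partition of unity by squares, to find a sum with
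$$
\tfrac23(h_k-g)<\sum_ja_j^2\,\d\ell_j^2<\tfrac56(h_k-g).
$$
Here the $\ell_j$ are linear, and the $a_j$ have locally finite compact supports, of which at most $n(n+1)$ contain any one point. Apply Lemma~\ref{lem: corrugation} to the terms in succession, taking each $N$ large enough. The result is an admissible pair $(x_{k+1},p_{k+1})$, uniformly within $2^{-k}$ of $(x_k,p_k)$, with
$$
0<h_{k+1}-g<\tfrac12(h_k-g).
$$
All of the intermediate forms can be kept between $g$ and $2h_0$. Hence, on each compact set,
$$
\d x_{k+1}=\d x_k\circ\bigl(I+O(2^{-k/2})\bigr),\qquad \d p_{k+1}=\d p_k\circ\bigl(I+O(2^{-k/2})\bigr).
$$
The pairs thus converge locally in $C^1$ to a pair $(x,p)$ with $\d p_i\otimes\d x^i=g$.

Since $g$ is nondegenerate, $x$ is a local diffeomorphism. It stays within a bounded distance of the identity, so it is proper, and hence a diffeomorphism. The $C^1$ map $p\circ x^{-1}$ has a symmetric positive definite derivative. It is therefore the gradient of the required function $f$.
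\end{proof}

\end{document}
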